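# A short proof of decidability for one-variable Presburger arithmetic with power and cubic predicates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bacik, Nieuwveld, Ouaknine, Vahanwala, Venkatesh and Wieser proved that one-variable Presburger arithmetic remains decidable when expanded by all fixed-power predicates, and also when expanded by value sets of polynomials of degree at most three. We give one short proof of both theorems from the same classical Diophantine results. Substituting a parametrisation of one predicate makes that predicate true and turns the others into predicates of the same kind. Induction then reduces the problem to equations $f(n)=g(m)$, so no more than two constraints are ever compared. The proof also decides the two expansions together.

## 1. Known results and what is new

Write $\mathrm{FO}^1(\mathcal A)$ for the one-variable first-order theory of
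$$\langle \mathbb Z;\,0,1,+,-,<,(\equiv_m)_{m\ge2},(A)_{A\in\mathcal A}\rangle ,$$
where $\mathcal A$ is a collection of subsets of $\mathbb Z$. The main results of Bacik et al. [1, §§3–4] are that $\mathrm{FO}^1(\mathcal A)$ is decidable in two cases:

1. $\mathcal A$ consists of the sets of perfect $k$-th powers, for all $k\ge2$.
2. $\mathcal A$ consists of the sets $g(\mathbb Z)$, for integer-valued polynomials $g$ of degree at most 3.

To my knowledge, theirs are the only proofs so far. They treat the two cases separately. Each proof eliminates "redundant" constraints, classifies the solution sets of systems of positive constraints, and then determines how much of each solution set a negative constraint can remove. In case 2 the classification runs through systems of one, two, three, and four or more constraints, and one configuration needs a further argument because relative density fails.

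We work instead with a single class of sequences. Let $\mathbb N=\{0,1,2,\dots\}$. Call $f:\mathbb N\to\mathbb Q$ **basic** if it has one of the following types.

- **(P)** $f(n)=a(n+s)^k+b$, with $a,s,b\in\mathbb Q$ and $k\ge1$. This includes all rational polynomials of degree at most 2.
- **(C)** $f$ is a rational cubic polynomial not of type (P).
- **(E)** $f(n)=b+\alpha\varepsilon^n+\bar\alpha\varepsilon^{-n}$. Here $b\in\mathbb Q$, $\alpha\ne0$ lies in a real quadratic field, $\bar\alpha$ is its conjugate, and $\varepsilon>1$ is a unit of norm 1 in that field.

**Theorem 1.** *Let $\mathcal A$ consist of all subsets of $\mathbb Z$ that are finite unions of ranges of basic sequences, each given by a list of such sequences. Then $\mathrm{FO}^1(\mathcal A)$ is decidable.*

Since $g(\mathbb Z)=g(\mathbb N)\cup g(-\mathbb N)$, this contains both theorems of [1] in full. It also allows both kinds of predicate in one sentence, along with others such as the set of Fibonacci numbers ($F_{2n}$ and $F_{2n+1}$ have type (E)).

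The main contribution is the simpler proof. Its new ingredients are a closure property (Proposition 2) and a short induction (Lemma 3). It needs no notion of redundant or similar constraints, no classification of systems, and no separate treatment of negations, congruences or inequalities.

The Diophantine inputs, the parametrisation of nodal cubics, and the idea of using density all appear in [1]. Case 3 in §4 goes back to work of Nemes and Pethő [5] on polynomial values of binary recurrences. No result of [1] or [5] is assumed.

## 2. The decision procedure

Call a subset of $\mathbb N$ **tame** if it is a finite union of ranges $h(\mathbb N)$ of basic sequences $h:\mathbb N\to\mathbb N$. A tame set is given by a list of these sequences.

**Proposition 2.** *If $f$ and $g$ are basic, then $\{n\in\mathbb N: f(n)\in g(\mathbb N)\}$ is tame, and a list for it can be computed.*

We prove this in §4. It implies that the preimage of a tame set under a basic sequence is computably tame.

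**Lemma 3.** *It is decidable whether a given Boolean combination $X\subseteq\mathbb N$ of tame sets $B_1,\dots,B_r$ is empty.*

*Proof.* We use induction on $r$, the case $r=0$ being trivial.

Let $h$ be in the list for some $B_i$. Then $h^{-1}(X)$ is the same Boolean combination of the tame sets $h^{-1}(B_j)$, and $h^{-1}(B_i)=\mathbb N$. So it is a Boolean combination of $r-1$ tame sets, and by induction we can decide whether $X$ meets $h(\mathbb N)$. Doing this for every listed $h$ decides whether $X$ meets $B=B_1\cup\dots\cup B_r$.

The set $\mathbb N\setminus B$ is either contained in $X$ or disjoint from it, and the Boolean expression tells us which. So it remains to decide whether $B=\mathbb N$.

Let $L$ be the union of the ranges of the listed constant and linear sequences. Then $\mathbb N\setminus L$ is an explicit eventually periodic set. If it is finite, test each of its elements for membership in $B$, using Proposition 2 with $f$ constant. If it is infinite, it has positive density. The other listed sequences grow at least quadratically, so their ranges have density zero, and $B\neq\mathbb N$. ∎

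*Proof of Theorem 1.* With one variable, every subformula beginning with a quantifier is a sentence. Working from the inside out, it suffices to decide $\exists x\,\psi(x)$ for quantifier-free $\psi$. Replacing $\psi(x)$ by $\psi(x)\lor\psi(-x)$, we may let $x$ range over $\mathbb N$.

Every atom has the form $ax+b\in A$ with $A\in\mathcal A$, because $\{0\}$, $\mathbb N+1$ and $m\mathbb Z$ belong to $\mathcal A$. By Proposition 2 with $f(x)=ax+b$, every atom defines a tame set. Apply Lemma 3. ∎

## 3. Tools

From now on, "finitely many" always means that a complete finite list can be computed. We quote three classical results, all of which are also used in [1].

**Fact A** (Pell equations; see [4, Ch. 16]). *Let $D,r$ be nonzero integers. If $D$ is negative or a square, then $u^2-Dv^2=r$ has finitely many integer solutions. Otherwise there are a computable unit $\varepsilon>1$ of norm 1 in $\mathbb Q(\sqrt D)$ and finitely many elements $\xi$ of norm $r$ such that every integer solution satisfies $u+v\sqrt D=\xi\varepsilon^t$ for some such $\xi$ and some $t\in\mathbb Z$.*

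Conjugating when $t<0$, we see that in the second case the solutions are covered by finitely many pairs of sequences of type (E), each satisfying the equation:
$$u=\frac{\xi\varepsilon^t+\bar\xi\varepsilon^{-t}}2,\qquad v=\pm\frac{\xi\varepsilon^t-\bar\xi\varepsilon^{-t}}{2\sqrt D}\qquad(t\in\mathbb N).$$

**Fact B** (Baker [2]). *If $F\in\mathbb Z[X]$ has at least three simple roots and $l\ge2$, then $F(u)=v^l$ has finitely many integer solutions.*

**Fact C** (Baker–Coates [3] in genus one; Poulakis–Voskos [6] in genus zero). *An absolutely irreducible plane cubic over $\mathbb Q$ with three distinct points at infinity has finitely many integer points.*

A rational unknown has *bounded denominator* if it lies in $\frac1M\mathbb Z$ for a computable $M$. By the rational root theorem, if $P\in\mathbb Q[X]$ is nonconstant and $P(t)$ has bounded denominator, then so does $t\in\mathbb Q$. For this reason every rational unknown below has bounded denominator. By clearing denominators, we may use Facts A and B with such unknowns and with rational coefficients. In particular, Fact B applies to $F(u)=cv^l$ for $c\in\mathbb Q^\times$.

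We also need two standard elementary observations.

**Lemma 4.** *Fix $c,r\in\mathbb Q^\times$ and $i,l\ge1$, and put $l'=l/\gcd(i,l)$. Suppose that $u\in\frac1M\mathbb Z$, $v\in\mathbb Q$ and $u^i(u+r)=cv^l\ne0$. Then*
$$u+r=c_1y^l,\qquad u=c_2z^{l'}$$
*with $y,z\in\mathbb Q$, for one of finitely many pairs $c_1,c_2\in\mathbb Q^\times$.*

*Proof.* Let $S$ be the set of primes dividing $M$ or a numerator or denominator of $c$ or $r$. For a prime $p\notin S$, at most one of the valuations $v_p(u)$ and $v_p(u+r)$ is nonzero. Hence $l\mid v_p(u+r)$ and $l'\mid v_p(u)$. So $c_1$ and $c_2$ can be taken of the form $\pm\prod_{p\in S}p^{e_p}$ with $0\le e_p<l$. ∎

**Lemma 5.** *Let $K$ be a real quadratic field and let $\theta\in K$ with $\theta>1$. Let $G,H\in K[T,T^{-1}]$ have highest terms $\alpha T^i$ and $\beta T^j$, with $i,j>0$. Then the solutions $(n,m)\in\mathbb N^2$ of $G(\theta^n)=H(\theta^m)$ consist of finitely many points and at most one computable progression $(n_0+qt,\;m_0+q't)$, $t\in\mathbb N$.*

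*Proof.* Both sides tend to infinity in absolute value, so only finitely many solutions have $\min(n,m)$ below a given bound. As $\min(n,m)$ grows, the equation forces $\theta^{jm-in}$ to approach $\alpha/\beta$ at a computable rate. Since $\alpha/\beta\neq0$ is not a limit point of $\theta^{\mathbb Z}$, beyond a computable bound the two are equal.

So the remaining solutions, if any, lie on a computable line $jm-in=e$. The points of $\mathbb N^2$ on this line form a progression with parameter $t$. Along it, $G(\theta^n)-H(\theta^m)$ is a Laurent polynomial in $\theta^t$, so it vanishes identically or for finitely many $t$. ∎

## 4. Proof of Proposition 2

Basic sequences $h$ have the following properties, all effective.

- The sequences $ah(n)+b$ and $h(qn+n_0)$ are basic, for $a,b\in\mathbb Q$ and $q,n_0\in\mathbb N$.
- Either $h$ is constant, or it tends to $+\infty$, or it tends to $-\infty$.
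- The sequence $h$ is periodic modulo $\mathbb Z$. For a polynomial, a common denominator of the coefficients is a period. For type (E), choose $M\ge1$ with $M\alpha$ integral and $q\ge1$ with $\varepsilon^q\equiv1\pmod M$. Then $h(n+q)-h(n)=\operatorname{Tr}\big(\alpha\varepsilon^n(\varepsilon^q-1)\big)\in\mathbb Z$.

The second property settles the proposition when $f$ or $g$ is constant. Assume that neither is, and consider the equation
$$f(n)=g(m),\qquad (n,m)\in\mathbb N^2.\tag{$*$}$$
A **family** is a pair $(h_1,h_2)$ of basic sequences such that $(h_1(t),h_2(t))$ solves $(*)$ whenever it lies in $\mathbb N^2$. A single solution is a constant family.

**Claim.** *The solutions of $(*)$ are covered by finitely many families.*

The claim implies the proposition. Indeed, for each family, the set of $t$ with $h_1(t),h_2(t)\in\mathbb N$ is computably eventually periodic. It is therefore a finite union of sets $q\mathbb N+t_0$ with $q\ge0$, and its image under $h_1$ is tame.

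The claim is symmetric in $f$ and $g$, so the four cases below are exhaustive. In a family of nonconstant polynomials we may let $t$ range over $\mathbb Q$: the relevant $t$ lie in some $\frac1M\mathbb Z$, and we substitute $\pm t/M$ for $t$.

### Case 1: $f$ is a polynomial and $g$ has type (P)

Write $g(m)=cV^l+b$, where $V$ is a rational translate of $m$. If $f$ also has type (P), assume by symmetry that $\deg f\ge l$. With $F=f-b$, the equation is
$$F(n)=cV^l.$$
If $l=1$, take the family $n=t$, $V=F(t)/c$.

Now let $l\ge2$. If $F$ has at least three simple roots, Fact B leaves finitely many solutions. Otherwise, since $F$ is a cubic or has type (P) and degree at least 2, it has one of the three forms below. In each, $U$ is a rational translate of $n$, and $a,r\in\mathbb Q^\times$. In (b) and (c) we set aside the finitely many solutions with $UV=0$.

**(a) $F=a(U^2-r)$.** Then $l=2$, and Fact A applies to $U^2-(c/a)V^2=r$.

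**(b) $F=aU^k$.** Write $k=e\kappa$ and $l=e\lambda$ with $e=\gcd(k,l)$, and choose integers $i,j$ with $i\kappa-j\lambda=1$. The number $\gamma=U^\kappa/V^\lambda$ is one of the at most two rational $e$-th roots of $c/a$. Putting $t=V^i/U^j$ gives the family
$$U=\gamma^it^\lambda,\qquad V=\gamma^jt^\kappa .$$

**(c) $F=aU^2(U+r)$.** If $l=2$, putting $t=V/U$ gives the family
$$U=(c/a)t^2-r,\qquad V=(c/a)t^3-rt.$$
If $l\ge3$, Lemma 4 gives finitely many equations $c_1y^l-r=c_2z^{l'}$, with $l'\ge2$ and both sides equal to $U$. The left side has $l\geq 3$ simple roots, so Fact B leaves finitely many solutions.

### Case 2: $f$ and $g$ have type (C)

For suitable rational translates $U,V$ of $n,m$, the equation is
$$aU^3+pU+b=cV^3+qV+b',\qquad acpq\ne0.$$
This cubic has three distinct points at infinity, given by $aU^3=cV^3$. If it is absolutely irreducible, Fact C applies.

Otherwise it contains a complex line $U=\rho V+\sigma$ with $a\rho^3=c$. Substituting and comparing the coefficients of $V^2$, $V$ and $1$ gives $\sigma=0$, $\rho=q/p\in\mathbb Q$ and $b=b'$. With $W=\rho V$, the equation becomes
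$$(U-W)\,(U^2+UW+W^2+p/a)=0.$$
The first factor gives a linear family. The real zeros of the second factor are bounded, so it contributes finitely many solutions.

### Case 3: $f$ is a polynomial and $g$ has type (E)

Let $g(m)=b+\alpha\varepsilon^m+\bar\alpha\varepsilon^{-m}$, over the field $K=\mathbb Q(\sqrt D)$. The rational polynomial $Q_g(X)=(X-b)^2-4\alpha\bar\alpha$ has distinct roots, and
$$Q_g(g(m))=(\alpha\varepsilon^m-\bar\alpha\varepsilon^{-m})^2=Dw^2\quad\text{for some }w\in\mathbb Q.\tag{1}$$
Put $F=Q_g\circ f$ and $d=\deg f$. Every solution of $(*)$ satisfies $F(n)=Dw^2$. By Fact B we may assume that $F$ has at most two simple roots.

Since $Q_g$ has distinct roots, a root of $F$ of multiplicity $e\ge2$ is a root of $f'$ of multiplicity $e-1$. Summing over the multiple roots of $F$ gives
$$2d-2\le\sum e\le2\sum(e-1)\le2(d-1).$$
Equality holds throughout. Thus $F$ has exactly two simple roots, and its other roots are double and account for all of $f'$. Comparing leading coefficients,
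$$F(n)=(U^2-r)\,\big(f'(n)/d\big)^2,$$
where $U$ is a rational translate of $n$ and $r\in\mathbb Q^\times$.

Apart from the finitely many solutions with $f'(n)=0$, we therefore have $U^2-Dv^2=r$ for some $v\in\mathbb Q$. By Fact A, $n=h(t)$ for one of finitely many sequences $h$ of type (E) over the same field $K$.

Let $\theta>1$ be the fundamental unit of $K$. Then $f(h(t))$ and $g(m)$ are Laurent polynomials in $\theta^t$ and $\theta^m$, each with positive highest exponent. Lemma 5 solves $f(h(t))=g(m)$. A resulting progression gives the family $\tau\mapsto(h(t_0+q\tau),\,m_0+q'\tau)$.

### Case 4: $f$ and $g$ have type (E)

If their fields agree, apply Lemma 5 with $\theta$ the fundamental unit.

Otherwise let the fields be $\mathbb Q(\sqrt{D_1})\ne\mathbb Q(\sqrt{D_2})$. By (1), a common value $x=f(n)=g(m)$ satisfies
$$Q_f(x)=D_1w_1^2,\qquad Q_g(x)=D_2w_2^2\qquad(w_1,w_2\in\mathbb Q).$$
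Hence $Q_f(x)Q_g(x)=D_1D_2w^2$ with $w\in\mathbb Q$. We show that there are finitely many such $x$, and so finitely many solutions of $(*)$.

- If $Q_f=Q_g$, then $Q_f(x)=0$, because $D_1D_2$ is not a square.
- If $Q_f$ and $Q_g$ are coprime, their product has four simple roots, and Fact B applies.
- Otherwise they share exactly one root $x_0$, which is rational. With $U=x-x_0$ we have $Q_f=U(U+r_1)$ and $Q_g=U(U+r_2)$, for distinct $r_1,r_2\in\mathbb Q^\times$. Unless $Q_f(x)=0$, Lemma 4 gives $U=cz^2$ for one of finitely many $c\neq0$. As a polynomial in $z$, the product $Q_fQ_g$ has four simple roots, and Fact B applies.

This proves the claim, and with it Proposition 2 and Theorem 1. ∎

## 5. An example

The configuration that needs a special argument in [1] consists of two positive quadratic constraints and one negative cubic constraint. Here it takes two ordinary substitutions. Consider
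$$x+2\text{ is a square},\qquad 5(x-2)\text{ is a square},\qquad x\notin\{v^3-3v:v\in\mathbb Z\}.$$

Substitute $x=u^2-2$, with $u\ge2$. The second condition becomes $u\in\{L_{2n}:n\in\mathbb N\}$, where $L_j$ is the $j$-th Lucas number (Case 1a). Since $v^3-3v+2=(v-1)^2(v+2)$, the third becomes $u\notin\{t^3-3t:t\ge2\}$ (Case 1c).

Now substitute $u=L_{2n}$. Since $(t^3-3t)^2-4=(t^2-4)(t^2-1)^2$, the equation $L_{2n}=t^3-3t$ with $t\geq2$ holds exactly when $t=L_{2j}$ and $n=3j$ for some $j\in\mathbb N$ (Case 3). The solutions are therefore $x=L_{2n}^2-2=L_{4n}$ with $3\nmid n$.
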